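\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,geometry}

\def\ir{{\rm i}}
\def\Op{{\rm Op}}
\def\Tr{{\rm Tr}\,}
\def\diag{{\rm diag}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Reducibility of 1-d Schr\"odinger systems with unbounded time quasiperiodic perturbations: a topological obstruction}
\author{Claude}
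\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a quantum harmonic or anharmonic oscillator with $N$ internal states, forced by an unbounded time quasiperiodic perturbation whose principal symbol has simple eigenvalues. When the perturbation dominates the spectral gaps, certain Chern numbers of the symbol obstruct reducibility. If one of them is nonzero, the $\cH^s$ norms of solutions grow like $t^s$ for every nonzero coupling and every rationally independent frequency vector. For periodic forcing there is no other obstruction. Either the Floquet spectrum has a Lebesgue component at every frequency, or the system is reducible at almost every frequency, with no smallness assumption.
\end{abstract}

\section{Introduction}

This paper is about the long time behaviour of the system
\begin{align}
\label{schro}
\ir\dot\psi&=H(\omega t)\psi\ ,\qquad \psi(t)\in L^2(\R;\C^N)\ ,\\
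\label{H}
H(\phi)&:=-\partial_{xx}+x^{2\ell}+Q(\phi)+\epsilon W(\phi)\ ,\qquad\phi\in\T^n\ .
\end{align}
Here $\ell\geq1$ is an integer, $Q$ is a scalar pseudodifferential operator of order less than $2\ell$, and $W$ is a matrix valued one of order $\beta\in(\ell-1,2\ell)$. Orders are counted so that $x$ has order $1$ and $\partial_x$ has order $\ell$. We attach integer invariants to the principal symbol of $W$ and prove that they govern the transfer of energy to the particle.

The physical question is whether a weak recurrent force can heat a confined quantum particle forever. For $N=1$ and most frequencies it cannot, as shown by Bambusi \cite{B1,B2} and by Bambusi and Montalto \cite{BM}. The latter paper allows magnetic forcing and asks how stability depends on the order of the perturbation. We find that for a particle with internal states the answer changes at $\beta=\ell-1$. Above this order there is an open set of perturbations for which neither a small $\epsilon$ nor an exclusion of frequencies restores stability.

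An explicit example has exactly the form of the Hamiltonian of \cite{BM}. Take $\ell$ odd, $N=3$, $n=1$ and
\begin{gather}
\label{ex}
H(\phi)=\big(-\ir\partial_x-\epsilon W_1(\phi)\big)^2+x^{2\ell}+\epsilon x^\ell\big(G(\phi)+G(\phi)^*\big)\ ,\qquad W_1:=\tfrac{\ir}{2}(G-G^*)\ ,\\
\label{G}
G(\phi):=E+e^{\ir\phi}Z\ ,\quad
E:=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\quad
Z:=\diag(1,\varpi,\varpi^2)\ ,\quad\varpi:=e^{2\pi\ir/3}\ .
\end{gather}
Let $\ell\geq3$. If $G$ were a scalar function, \cite{BM} would give reducibility for small $\epsilon$ and most $\omega$. With the matrix \eqref{G}, for {\it all} $\epsilon\neq0$ and {\it all} $\omega>0$, every solution of finite energy outside a finite dimensional space has energy growing like $t^{2\ell/(\ell+1)}$. For $\ell=1$ the example is a three level atom linearly coupled to a harmonic oscillator, and it is also unstable at every frequency.

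We now compare with earlier results. The KAM approach to this problem goes back to \cite{Co}. The abstract theorems of \cite{BG,LY} treat simple eigenvalues $\lambda_j\sim j^d$ and perturbations of order $b\leq d-1$ in $j$. For \eqref{H} this corresponds to $\beta\leq\ell-1$. In the range $\beta<\ell-1$, and for $Q=0$, Maspero and Robert \cite{MR} bound the Sobolev norms by $t^\delta$, for all $\delta>0$, and their theorem covers systems. The papers \cite{B1,B2,BM} go beyond the threshold by pseudodifferential calculus. So does \cite{BGMR}, where the $t^\delta$ bound is extended to all $\beta<2\ell$ (for Diophantine frequencies if $\ell=1$). These four papers use that a commutator of scalar operators gains one order. Our results show that their conclusions fail for systems as soon as $\beta>\ell-1$, and that the condition $b\leq d-1$ of the abstract theory cannot be relaxed.

Growth of Sobolev norms for forced oscillators has been obtained from resonances \cite{GY,De,Ma,LZZ} and from specially designed time dependences \cite{FR,LZ}. We know of no earlier example for \eqref{schro} in which power growth takes place at all frequencies and is stable under perturbations.

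The mechanism comes from physics. It is the Thouless pump \cite{Th}, in the version called topological frequency conversion \cite{MRH}. It was applied to a driven spin in a cavity in \cite{NMR,PR}, where pumping occurs in a bounded window of photon numbers. Here the window extends to infinity and the adiabatic approximation improves as the energy grows. This is what makes theorems for infinite time possible. The relation between Chern numbers of a symbol and spectral flow is explained in \cite{Fa}, and an obstruction of Chern type for finite dimensional cocycles is studied in \cite{Az}.

The proof starts from the fact that, for $\beta>\ell-1$, the splitting of the internal states exceeds both the orbital and the forcing frequencies at high energy. As in adiabatic theory \cite{Ne}, this gives $N$ almost invariant bands. A trace computation shows that states flow into each band at a rate fixed by its Chern numbers. Since there are only $O(L)$ states below level $L$, they have to move upwards. This counting is in the spirit of \cite{Gu}, and it involves no small divisors. To obtain the exact rate we apply the scalar normal form of \cite{B1,BGMR} to each band, with twisted periodicity conditions in time. When the twist is absent we obtain reducibility by varying the period, with no KAM iteration. See \cite{SW} for a recent nonperturbative result of this type on the kicked rotor.

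The results are stated in Section \ref{stat} and proved in Section \ref{proof}. Subsection \ref{symb} collects the calculus and Subsection \ref{bands} separates the bands. The obstruction is established in Subsection \ref{flux}. Subsections \ref{nf} and \ref{rate} give the normal form and the rate of growth. Subsection \ref{red} proves reducibility and Subsection \ref{exa} treats the examples.

\section{Statement of the main results}\label{stat}

Put $H_0:=-\partial_{xx}+x^{2\ell}$ and $d:=2\ell/(\ell+1)$. Let $e_0,e_1,\dots$ be the normalized eigenfunctions of $H_0$ in $L^2(\R)$, ordered by their eigenvalues, and define $K$ by $Ke_j=(j+1)e_j$. Scalar operators act componentwise on $L^2(\R;\C^N)$. We use the Sobolev spaces $\cH^s$ with norm $\|\psi\|_s:=\|K^s\psi\|$. They coincide with those of \cite{BM}, and the unperturbed energy is comparable to $\|\psi\|^2_{d/2}$.

\begin{definition}
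Let $\lambda:=(1+\xi^2+x^{2\ell})^{1/2\ell}$. A smooth scalar or matrix function $g(x,\xi)$ is a symbol of order $r$ if
$$|\partial_\xi^{k_1}\partial_x^{k_2}g|\leq C_{k_1,k_2}\,\lambda^{(\ell+1)r-\ell k_1-k_2}\ ,\qquad\forall k_1,k_2\geq0\ .$$
We write $\Op(g)$ for its Weyl quantization and $\Psi^r$ for the space of such operators.
\end{definition}

From now on we use this normalization, in which $K$ has order $1$, $H_0$ has order $d$ and $W$ has order $b:=\beta/(\ell+1)$.

Let $(I,\vartheta)$ be action angle variables for $\xi^2+x^{2\ell}=c_\ell I^d$, with $\vartheta=0$ on the positive $x$ axis and $\vartheta$ increasing along the flow. By homogeneity, for $I\geq1$ the symbol estimates are equivalent to $|\partial_I^{k_1}\partial_\vartheta^{k_2}g|\leq C_{k_1,k_2}I^{r-k_1}$. Functions of $(I,\vartheta)$ are tacitly cut off near $I=0$. We assume throughout that $\epsilon\neq0$ and that the following holds.

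\begin{itemize}
\item[(H1)] $Q\in C^\infty(\T^n;\Psi^q)$ is scalar and symmetric, with $q<d$. The matrix operator $W\in C^\infty(\T^n;\Psi^b)$ is symmetric, with $d-1<b<d$.
\item[(H2)] $W-\Op(I^bm)\in C^\infty(\T^n;\Psi^{b'})$ for some $b'<b$, where $m(\phi,\vartheta)$ is a smooth Hermitian matrix on $\T^n\times\T$ with simple eigenvalues $\mu_1<\dots<\mu_N$.
\end{itemize}
Let $\pi_a(\phi,\vartheta)$ be the eigenprojections of $m$. Complex line bundles over $\R^n\times\T$ are trivial, so there are smooth unit eigenvectors $u_a(\phi,\vartheta)$ defined for $\phi\in\R^n$.

\begin{definition}
The Chern vector $\nu_a\in\Z^n$ is defined by requiring that, for $k\in\Z^n$, the loop $\vartheta\mapsto u_a(\phi+2\pi k,\vartheta)/u_a(\phi,\vartheta)\in S^1$ has winding number $\nu_a\cdot k$. The velocity of the band $a$ is $v_a:=\nu_a\cdot\omega/2\pi$.
\end{definition}

Up to orientation, the components of $\nu_a$ are the Chern numbers of the range of $\pi_a$ over the tori $(\phi_i,\vartheta)$. They are unaffected by lower order terms and by small changes of $m$. The winding number of $\det(u_1,\dots,u_N)$ does not depend on $\phi$, so $\sum_a\nu_a=0$. In particular they vanish when $N=1$.

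Denote by $U_\phi(t)$ the propagator of $H(\phi+\omega t)$ from time $0$ to time $t$. When $n=1$ we take $\omega>0$ and $T:=2\pi/\omega$, and we call $\cU:=U_\phi(T)$ the monodromy operator.

\begin{theorem}[Obstruction]\label{t1}
Let $\omega\in\R^n$ be such that $v_a\neq0$ for some $a$. For all $\phi$ in a set of positive measure there is a proper closed subspace $\cN_\phi\subset L^2$ such that
\begin{equation}\label{growth}
\limsup_{t\to+\infty}t^{-s}\|U_\phi(t)\psi\|_s>0\ ,\qquad\forall s>0\ ,\quad\forall\psi\in\cH^s\setminus\cN_\phi\ .
\end{equation}
This set has full measure if $\omega$ is rationally independent. If $n=1$ it is all of $\T$, and the absolutely continuous spectrum of $\cU$ is the whole unit circle.
\end{theorem}

Reducibility implies that smooth solutions are bounded in every $\cH^s$. Hence, if some $\nu_a\neq0$, it fails for every rationally independent $\omega$.

We call $\omega$ {\it admissible} if $\ell>1$, with no further condition, or if $\ell=1$ and, for some $\gamma,\tau>0$,
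\begin{equation}\label{dio}
|\omega\cdot k+2p|\geq\gamma\langle k\rangle^{-\tau}\ ,\qquad\forall k\in\Z^n\ ,\quad\forall p\in\Z\setminus\{0\}\ .
\end{equation}

\begin{theorem}[Rate of growth]\label{t2}
Let $\omega$ be admissible, with $v_a\neq0$ for some $a$. For every $\phi$ there is an orthogonal projection $P_+$ of infinite rank such that, for all $s>0$ and $\psi\in\cH^s$,
\begin{equation}\label{two}
c_s\|P_+\psi\|\leq\liminf_{t\to+\infty}\frac{\|U_\phi(t)\psi\|_s}{t^s}\leq\limsup_{t\to+\infty}\frac{\|U_\phi(t)\psi\|_s}{t^s}\leq C_s\|P_+\psi\|\ ,
\end{equation}
with $c_s,C_s>0$. If $n=1$, one has in addition:
\begin{itemize}
\item[1.] $P_+$ projects on the absolutely continuous subspace of $\cU$, where $\cU$ is unitarily equivalent to a bilateral shift of multiplicity $\frac12\sum_a|\nu_a|$;
\item[2.] if no $\nu_a$ vanishes, then $\ker P_+$ is finite dimensional.
\end{itemize}
\end{theorem}

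\begin{theorem}[Reducibility]\label{t3}
Let $n=1$ and $\nu_a=0$ for all $a$. For almost every $\omega>0$ one has
$$U_0(t)=\Phi(t)e^{-\ir tH_\infty}\ ,$$
where $\Phi$ is unitary, strongly continuous and $T$-periodic, and $H_\infty$ is selfadjoint with pure point spectrum. For every $s$, the operators $\Phi(t)^{\pm1}$ and $e^{-\ir tH_\infty}$ are bounded on $\cH^s$ uniformly in $t\in\R$.
\end{theorem}

Thus, for periodic forcing and any $\epsilon\neq0$, the system is reducible either for almost every frequency or for none, according to whether or not all the Chern numbers vanish.

\begin{corollary}\label{c1}
The Hamiltonian \eqref{ex} satisfies {\rm(H1)} and {\rm(H2)}, with $\beta=\ell$ and $\nu_a\equiv\pm3\pmod9$ for every $a$. Hence Theorem \ref{t1} applies for all $\epsilon\neq0$ and $\omega>0$. For admissible $\omega$, so do all the statements of Theorem \ref{t2}.
\end{corollary}

The threshold is also sharp for an unperturbed operator with simple spectrum.

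\begin{corollary}\label{c2}
Let $d-1<b<d$. There is a symmetric operator $R(\phi)$ on $L^2(\R)$, a trigonometric polynomial of degree one in $\phi\in\T$, whose matrix in the basis $e_j$ is banded with entries $O(\langle j\rangle^b)$, and which has the following property. For all $\epsilon\neq0$ and $\omega>0$, the conclusions of Theorem \ref{t1} hold for $H_0+\epsilon R(\omega t)$.
\end{corollary}

\begin{remark}
We prove no converse to Theorem \ref{t1} for $n\geq2$. We also do not treat multiple eigenvalues of $m$ or the borderline order $\beta=\ell-1$.
\end{remark}

\section{Proof}\label{proof}

We use the Floquet operator and the Heisenberg derivative
$$\cL:=H(\phi)-\ir\omega\cdot\partial_\phi\ ,\qquad\cD A:=\ir[\cL,A]=\omega\cdot\partial_\phi A+\ir[H,A]\ .$$
We denote by $P_L$ the spectral projection on $K\leq L$, whose rank is at most $NL$, and we put $P_L^\perp:=1-P_L$. Integrals over $\T^n$ are normalized. Scalar products are linear in the second entry.

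\subsection{Symbols}\label{symb}

An operator is smoothing if it maps $\cH^{-s}$ boundedly to $\cH^s$ for all $s$, that is, if it lies in $\bigcap_r\Psi^r$. We write $A\equiv A'$ if $A-A'$ is smoothing. All families of operators depend smoothly on their parameters. This includes the smoothing remainders, and estimates are locally uniform in the parameters. We use the following known facts, for which we refer to \cite{HR,BGMR} and to Section 3 of \cite{BM}.

\begin{itemize}
\item[(C1)] $\Psi^r$ maps $\cH^{s+r}$ to $\cH^s$, and its elements are trace class if $r<-1$. If $g,g'$ have orders $r,r'$, then $\Op(g)\Op(g')-\Op(gg')\in\Psi^{r+r'-1}$. If one of them is scalar, then
$$\ir[\Op(g),\Op(g')]-\Op(\partial_Ig\,\partial_\vartheta g'-\partial_\vartheta g\,\partial_Ig')\in\Psi^{r+r'-2}\ .$$
Asymptotic sums and parametrices of elliptic operators exist.
\item[(C2)] $K-\Op(I)\in\Psi^0$. More generally, $g(K)-\Op(g(I))\in\Psi^{r-1}$ for any symbol $g$ of order $r$ in one variable. One has $H_0=f(K)$, where $f(I)-c_\ell I^d$ is a symbol of order $d-1$ for $I\geq1$. If $A=\Op(g)\in\Psi^r$, then $e^{\ir tK}Ae^{-\ir tK}$ is a continuous family in $\Psi^r$, with symbol $g(I,\vartheta+t)$ up to order $r-1$.
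\item[(C3)] Let $X\in\Psi^\rho$ be scalar and symmetric, with $\rho<1$. Then $e^{\ir X}$ is unitary and bounded on every $\cH^s$. For $A\in\Psi^r$, one has $e^{-\ir X}Ae^{\ir X}\in\Psi^r$. Its Lie series is an asymptotic expansion, whose $p$-th term has order $r-p(1-\rho)$.
\end{itemize}

Since $b,q<d$, for a large constant $c$ the operator $(H(\phi)+c)^p$ is an isomorphism from $\cH^{dp}$ to $L^2$ for each integer $p\geq1$. So $U_\phi(t)$ exists by Kato's theorem. Differentiating $\|(H+c)^p\psi(t)\|^2$ and using interpolation and duality, one sees that it is bounded on every $\cH^s$, locally uniformly in $t$.

\begin{lemma}\label{shift}
The phases of the $e_j$ can be chosen so that the shift $\Sigma e_j:=e_{j+1}$ satisfies $\Sigma-\Op(e^{\ir\vartheta})\in\Psi^{-1}$.
\end{lemma}

\proof Put $A^\sharp:=\frac1{2\pi}\int_0^{2\pi}e^{-\ir t}e^{\ir tK}Ae^{-\ir tK}dt$. This operation keeps only the matrix entries $(j+1,j)$, and by (C2) it preserves each $\Psi^r$. The operator $A_0:=\Op(e^{\ir\vartheta})^\sharp$ has principal symbol $e^{\ir\vartheta}$, and $A_0^*A_0\in1+\Psi^{-1}$ is diagonal. Define $A_1:=A_0(A_0^*A_0)^{-1/2}$ as an asymptotic sum of the binomial series. Then $A_1^\sharp\equiv A_1$ and $A_1^*A_1\equiv1$. Hence $A_1^\sharp e_j=s_je_{j+1}$ with $|s_j|=1+O(j^{-\infty})$. After a change of phases $s_j\geq0$, and then $\Sigma\equiv A_1$. \qed

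\medskip
For $p>0$ we put $\Sigma^{-p}:=(\Sigma^*)^p$. Then $\Sigma^p\Sigma^{p'}\equiv\Sigma^{p+p'}$ and $\Sigma^{-p}g(K)\Sigma^p\equiv g(K+p)$ for all integers $p,p'$.

\subsection{Separation of the bands}\label{bands}

In this subsection $\omega$ is arbitrary and $M\geq4$ is fixed. Put $\delta_0:=\min\{b-d+1,\,b-b'\}\in(0,1)$.

\begin{lemma}\label{proj}
There are selfadjoint $\Pi_a\in C^\infty(\T^n;\Psi^0)$ such that
$$\Pi_a\Pi_{a'}\equiv\delta_{aa'}\Pi_a\ ,\quad\sum_a\Pi_a\equiv1\ ,\quad\Pi_a-\Op(\pi_a)\in\Psi^{-\delta_0}\ ,\quad\cD\Pi_a\in\Psi^{-M}\ .$$
\end{lemma}

\proof Integrating a parametrix of $z-\Op(\sum_aa\pi_a)$ over the circles $|z-a|=1/2$ gives operators with the first three properties. We improve the last one by induction.

Since $H_0+Q$ is scalar, (C1) and (H2) give, for any matrix symbol $g$ of order $r$,
\begin{equation}\label{key}
[\cL,\Op(g)]-\epsilon\Op(I^b[m,g])\in\Psi^{r+b-\delta_0}\ .
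\end{equation}
Indeed, the other contributions have orders $r+d-1$, $r+b'$, $r+b-1$ and $r$.

Consider the off diagonal part $O:=\sum_{a\neq a'}\Pi_a\cL\Pi_{a'}$. Modulo smoothing operators, it contains no derivative in $\phi$, it is symmetric, and $[\cL,\Pi_a]\equiv[O,\Pi_a]$. By \eqref{key} its order is at most $b-\delta_0$.

Suppose that $O=\Op(o)$ has order $r\leq b-\delta_0$, and put
$$X:=\Op(g)\ ,\qquad g:=\ir\sum_{a\neq a'}\frac{\pi_a\,o\,\pi_{a'}}{\epsilon I^b(\mu_a-\mu_{a'})}\ .$$
Then $X$ is symmetric and has order $r-b\leq-\delta_0$, so its Taylor series defines $e^{\ir X}\in1+\Psi^{-\delta_0}$. By \eqref{key}, $\ir[\cL,X]+O\in\Psi^{r-\delta_0}$. The higher commutators with $X$ have order at most $2r-b\leq r-\delta_0$. Therefore the off diagonal part of $e^{-\ir X}\cL e^{\ir X}$ has order $r-\delta_0$. Equivalently, replacing $\Pi_a$ by $e^{\ir X}\Pi_ae^{-\ir X}$ lowers the order of $O$ by $\delta_0$. Finitely many steps give the result. \qed

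\medskip
We now identify each band with the scalar space, dropping the index $a$. Put $r_0:=\max\{b,q\}<d$. Fix a real $\chi\in C_c^\infty(\R^n)$ with $\sum_{k\in\Z^n}\chi(\phi-2\pi k)=1$.

\begin{lemma}\label{frame}
There are an integer $n\times n$ matrix $B$, which is zero if $n=1$, and operators $y(\phi):L^2(\R)\to L^2(\R;\C^N)$ of class $\Psi^0$, $\phi\in\R^n$, such that
\begin{equation}\label{y}
y^*y\equiv1\ ,\quad yy^*\equiv\Pi\ ,\quad y(\phi+2\pi k)\equiv y(\phi)\Gamma_k(\phi)\ ,\qquad\Gamma_k:=e^{\ir k\cdot B\phi}\,\Sigma^{\nu\cdot k}\ .
\end{equation}
Moreover
\begin{equation}\label{h}
Hy-\ir\omega\cdot\partial_\phi y=yh+\rho\ ,
\end{equation}
where $\rho\in\Psi^{-M}$, the operator $h$ is scalar and symmetric, $h-H_0\in\Psi^{r_0}$, and
\begin{equation}\label{hcov}
h(\phi+2\pi k)\equiv\Sigma^{-\nu\cdot k}h(\phi)\Sigma^{\nu\cdot k}+k\cdot B\omega\ .
\end{equation}
\end{lemma}

\proof A smooth line bundle on $\T^{n+1}$ is determined by its first Chern class. Every class is realized by transition factors $e^{\ir(\nu\cdot k)\vartheta+\ir k\cdot B\phi}$ with $B$ integer and strictly triangular. So we may choose the eigenvector with
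$$u(\phi+2\pi k,\vartheta)=e^{\ir(\nu\cdot k)\vartheta+\ir k\cdot B\phi}u(\phi,\vartheta)\ .$$
The operator
$$y_0(\phi):=\Pi(\phi)\sum_k\chi(\phi-2\pi k)\Op\big(u(\phi-2\pi k)\big)\Gamma_k(\phi)$$
has principal symbol $u$ and satisfies the last relation in \eqref{y}. Put $y:=y_0(y_0^*y_0)^{-1/2}$, again by the binomial series. Then $y^*y\equiv1$, $\Pi y\equiv y$, and the last relation in \eqref{y} is preserved. The difference $\Pi-yy^*$ has negative order and is idempotent modulo smoothing operators, so it is smoothing.

Let $h$ be the symmetric part of $y^*(Hy-\ir\omega\cdot\partial_\phi y)$; the antisymmetric part is smoothing. Then $\rho\equiv(1-\Pi)[\cL,\Pi]y\in\Psi^{-M}$. The order of $h-H_0$ follows from (C1), and \eqref{hcov} follows from \eqref{y}. \qed

\subsection{The flux into a band}\label{flux}

\begin{lemma}\label{trace}
Let $J:=\cD\Pi$. Then $\int_{\T^n}\Tr J(\phi)\,d\phi=v$.
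\end{lemma}

\proof Consider
$$\cT(y):=\Tr(\Pi-yy^*)+\Tr(y^*y-1)\ .$$
By cyclicity of the trace, $\cT$ does not change when a smoothing operator is added to $y$. Replacing $y$ by $y\Sigma$ increases the first trace by $\|ye_0\|^2$ and decreases the second by $\|ye_0\|^2-1$. Hence $\cT(y\Sigma)=\cT(y)+1$. Regarding $\cT$ as a function of $\phi$, we get from \eqref{y}
\begin{equation}\label{jump}
\cT(\phi+2\pi k)=\cT(\phi)+\nu\cdot k\ .
\end{equation}
On the other hand \eqref{h} gives
$$\cD(yy^*)=\ir(\rho y^*-y\rho^*)\ ,\qquad\omega\cdot\partial_\phi(y^*y)=\ir[y^*y-1,h]+\ir(y^*\rho-\rho^*y)\ .$$
The commutator of a smoothing operator with $h$ or with $H$ has zero trace, and $\rho$ is trace class. Therefore
$$\Tr\cD(yy^*)=\omega\cdot\partial_\phi\Tr(y^*y-1)\ ,\qquad\Tr\cD(\Pi-yy^*)=\omega\cdot\partial_\phi\Tr(\Pi-yy^*)\ .$$
Adding, $\Tr J=\omega\cdot\partial_\phi\cT$. By \eqref{jump} the average of this function is $\nu\cdot\omega/2\pi$. \qed

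\medskip
\noindent{\it Proof of Theorem \ref{t1}.} Choose a band with $v\neq0$. The definition of $\cD$ gives
\begin{equation}\label{At}
A_t(\phi):=\Pi(\phi+\omega t)-U_\phi(t)\Pi(\phi)U_\phi(t)^*=\int_0^tU_{\phi'}(t-t')J(\phi')U_{\phi'}(t-t')^*\,dt'\ ,
\end{equation}
where $\phi'=\phi+\omega t'$. The first expression shows that $\|A_t\|\leq C$, so that $|\Tr P_LA_t|\leq CL$. The second shows that $\int\Tr A_t\,d\phi=vt$.

Let $e_{a,j}$ be the vector with $e_j$ in the component $a$ and zero in the others. We estimate $\Tr P_L^\perp A_tP_L^\perp$ using $\pm J\leq CK^{-2}$, and we obtain
$$|v|t\leq CL+C\int_0^t\int_{\T^n}\sum_{a,j}(j+1)^{-2}\|P_L^\perp U_\phi(t')e_{a,j}\|^2\,d\phi\,dt'\ .$$
Take $L=\delta t$ with $C\delta\leq|v|/2$. Since $P^\perp_{\delta t}\leq P^\perp_{\delta t'}$ for $t'\leq t$, this gives
\begin{equation}\label{mean}
\frac1t\int_0^t\int_{\T^n}\sum_{a,j}(j+1)^{-2}\|P_{\delta t'}^\perp U_\phi(t')e_{a,j}\|^2\,d\phi\,dt'\geq\frac{|v|}{2C}\ ,\qquad\forall t>0\ .
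\end{equation}
Define the closed subspace
$$\cN_\phi:=\Big\{\psi\in L^2\ :\ \lim_{t\to+\infty}\|P^\perp_{\delta t}U_\phi(t)\psi\|=0\quad\forall\delta>0\Big\}\ .$$
If $\cN_\phi=L^2$ for almost every $\phi$, dominated convergence contradicts \eqref{mean}. So $\cN_\phi$ is proper on a set of positive measure, and \eqref{growth} holds by the definition of $\cN_\phi$. This set is invariant under the flow $\phi\mapsto\phi+\omega t$, because $U_\phi(t)\cN_\phi=\cN_{\phi+\omega t}$. It thus has full measure if the flow is ergodic, and it equals $\T$ if $n=1$.

Finally let $n=1$, and let $P$ be the spectral projection of $\Pi(\phi)$ on $(1/2,\infty)$. Since $\Pi^2\equiv\Pi$, the operator $P-\Pi(\phi)$ is trace class. By \eqref{At} and Lemma \ref{trace}, $\cU^*P\cU-P$ is trace class, with trace $vT=\nu\neq0$. We now use \cite[Theorem 2.1 and Proposition 2.2]{ABJ}: if $\cU$ is unitary, $P$ is an orthogonal projection, and $\cU^*P\cU-P$ is trace class with nonzero trace, then the absolutely continuous spectrum of $\cU$ is the unit circle. \qed

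\subsection{Normal form on a band}\label{nf}

From now on $\omega$ is admissible. We call a family of scalar operators {\it covariant} if
$$A(\phi+2\pi k)\equiv\Sigma^{-\nu\cdot k}A(\phi)\Sigma^{\nu\cdot k}\ ,\qquad\forall k\in\Z^n\ .$$
By \eqref{hcov}, $h-\phi\cdot B\omega/2\pi$ is covariant. Put $K_\phi:=K+\nu\cdot\phi/2\pi$. Then $z(\phi,K_\phi)$ is covariant for every symbol $z(\phi,I)$ that is periodic in $\phi$.

Conjugation by $\Sigma$ changes a scalar operator of order $r$ by one of order $r-1$. This has two consequences. First, if $g$ is a symbol of order $r$, periodic in $\phi$, then
$$\widehat\Op(g):=\sum_k\chi(\phi-2\pi k)\Sigma^{-\nu\cdot k}\Op(g(\phi))\Sigma^{\nu\cdot k}$$
is covariant and differs from $\Op(g)$ by order $r-1$. It is symmetric if $g$ is real. Second, if $\Op(g)\in\Psi^r$ is covariant, then $g$ agrees up to order $r-1$ with the periodic symbol $\sum_k\chi(\phi-2\pi k)g(\phi-2\pi k)$.

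\begin{lemma}\label{normal}
One can multiply $y$ on the right by finitely many factors $e^{\ir X(\phi)}$, with $X$ symmetric, covariant and of order less than $1$, so that \eqref{y} still holds and \eqref{h} holds with
\begin{equation}\label{z}
h=\frac{\phi\cdot B\omega}{2\pi}+z(\phi,K_\phi)\ .
\end{equation}
Here $z$ is real and periodic in $\phi$, $z-f$ is a symbol of order $r_0$, and $\rho$ maps $\cH^s$ to $\cH^{s+M}$ for all $s$.
\end{lemma}

\proof Suppose that $h$ equals the right hand side of \eqref{z} plus a symmetric covariant remainder of order $r\leq r_0$. This is true initially, with $z=f$ and $r=r_0$. Let $\varrho$ be a real periodic symbol of the remainder up to order $r-1$, and let $\bar\varrho(\phi,I)$ be its average in $\vartheta$. For large $I$ solve
\begin{equation}\label{hom}
f'(I)\partial_\vartheta g=\bar\varrho-\varrho\quad(\ell>1)\ ,\qquad(2\partial_\vartheta+\omega\cdot\partial_\phi)g=\bar\varrho-\varrho\quad(\ell=1)\ .
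\end{equation}
The first equation is solved by integration. The second is solved by Fourier series, using \eqref{dio}. In both cases $g$ is real and periodic, and has order $r-d+1<1$.

Put $X:=\widehat\Op(g)$ and replace $y$ by $ye^{\ir X}$. By Duhamel's formula $e^{\ir X}$ is covariant, so \eqref{y} is preserved. In \eqref{h}, $\rho$ is replaced by $\rho e^{\ir X}$ and $h$ by
$$e^{-\ir X}he^{\ir X}+\int_0^1e^{-\ir sX}(\omega\cdot\partial_\phi X)e^{\ir sX}ds\ .$$
By (C1)--(C3) this equals
$$h+\Op\big(f'\partial_\vartheta g+\omega\cdot\partial_\phi g\big)$$
up to terms of orders $r-1$ and $r-(d-r_0)$. For $\ell>1$ the term $\omega\cdot\partial_\phi g$ has order $r-(d-1)<r$, and for $\ell=1$ one has $f'=2$. By \eqref{hom} the new $h$ therefore has the same form as before, with $z+\bar\varrho$ in place of $z$. The order of the remainder has decreased by a fixed positive amount. After finitely many steps this order is at most $-M$, and we absorb the remainder into $\rho$. \qed

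\begin{remark}\label{omega}
For $\ell>1$ all the objects constructed so far are smooth in $\omega$. For $\ell=1$ fix $\gamma,\tau$, and multiply each divisor $(\omega\cdot k+2p)^{-1}$ by a smooth function of $\gamma^{-1}\langle k\rangle^\tau(\omega\cdot k+2p)$ that vanishes near $0$ and equals $1$ outside $(-1,1)$. At each step discard the resulting error in \eqref{hom}. The generators $X$ and the symbol $z$ are then defined and smooth for all $\omega$. The conclusions of Lemma \ref{normal} hold uniformly on bounded sets of frequencies satisfying \eqref{dio}.
\end{remark}

We restore the band index and pass from operators to vectors. For $\alpha=(a,j)$ with $j\in\Z$, and with the convention $e_j=0$ for $j<0$, define
\begin{align*}
\varphi_\alpha(\phi)&:=\sum_k\chi(\phi-2\pi k)e^{\ir k\cdot B_a\phi}y_a(\phi-2\pi k)e_{j+\nu_a\cdot k}\ ,\\
\eta_\alpha(\phi)&:=j+1+\frac{\nu_a\cdot\phi}{2\pi}\ ,\qquad\zeta_\alpha(\phi):=\frac{\phi\cdot B_a\omega}{2\pi}+z_a(\phi,\eta_\alpha(\phi))\ .
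\end{align*}
We call $\eta_\alpha$ the height of $\varphi_\alpha$. With $\alpha':=(a,j+\nu_a\cdot k)$ one has the exact identities
\begin{equation}\label{cov}
\begin{gathered}
\varphi_\alpha(\phi+2\pi k)=e^{\ir k\cdot B_a\phi}\varphi_{\alpha'}(\phi)\ ,\qquad\eta_\alpha(\phi+2\pi k)=\eta_{\alpha'}(\phi)\ ,\\
\zeta_\alpha(\phi+2\pi k)=\zeta_{\alpha'}(\phi)+k\cdot B_a\omega\ .
\end{gathered}
\end{equation}

\begin{corollary}\label{basis}
Uniformly in $\phi\in\R^n$, one has
\begin{gather}
\label{quasi}
\|(\cL-\zeta_\alpha)\varphi_\alpha\|\leq C\eta_\alpha^{-M}\qquad\text{if }\eta_\alpha\geq1\ ,\\
\label{equiv}
\|\psi\|_s^2\simeq\|\psi\|^2+\sum_{\eta_\alpha\geq1}\eta_\alpha^{2s}|\langle\varphi_\alpha,\psi\rangle|^2\qquad\text{for }s\geq0\ .
\end{gather}
Moreover $\langle\varphi_\alpha,\varphi_{\alpha'}\rangle-\delta_{\alpha\alpha'}\to0$ when both heights tend to infinity.
\end{corollary}

\proof By \eqref{cov} we may assume $\phi\in[0,2\pi]^n$. There \eqref{y} gives $\varphi_{a,j}-y_ae_j=O(j^{-\infty})$ in every $\cH^s$, together with the derivatives in $\phi$. So \eqref{quasi} follows from Lemma \ref{normal}. The other two statements hold because $y_a$ and $y_a^*$ are bounded on every $\cH^s$, $y_a^*y_{a'}\equiv\delta_{aa'}$, and $\sum_ay_ay_a^*\equiv1$. \qed

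\subsection{The rate of growth}\label{rate}

\noindent{\it Proof of Theorem \ref{t2}.} Fix $\phi$ and $s>0$, and take $M\geq s+3$. Write $\psi(t):=U_\phi(t)\psi$ and
$$F_\alpha(t):=e^{-\ir\int_0^t\zeta_\alpha(\phi+\omega t')dt'}\varphi_\alpha(\phi+\omega t)\ ,\qquad c_\alpha(t):=\langle F_\alpha(t),\psi(t)\rangle\ .$$
Along the orbit the height is $\eta_\alpha(t)=\eta_\alpha(0)+v_at$. By \eqref{quasi},
\begin{equation}\label{cdot}
\Big\|\frac{d}{dt}U_\phi(t)^*F_\alpha(t)\Big\|\leq C\eta_\alpha(t)^{-M}\qquad\text{as long as }\eta_\alpha(t)\geq1\ .
\end{equation}

Call $\alpha$ outgoing if $v_a>0$. Such indices exist because $\sum_av_a=0$. For them the limit $\psi_\alpha:=\lim_{t\to+\infty}U_\phi(t)^*F_\alpha(t)$ exists, and
\begin{equation}\label{out}
|c_\alpha(t)-\langle\psi_\alpha,\psi\rangle|\leq C\eta_\alpha(t)^{1-M}\|\psi\|\qquad\text{if }\eta_\alpha(t)\geq1\ .
\end{equation}
The $\psi_\alpha$ are orthonormal by Corollary \ref{basis}. Let $P_+$ be the projection on their closed span.

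We evaluate \eqref{equiv} at time $t\geq1$. The indices that are not outgoing and have $\eta_\alpha(t)<t^{1/2}$ contribute at most $Ct^s\|\psi\|^2$, by \eqref{equiv} with $s=0$. If $\alpha$ is not outgoing and $\eta_\alpha(t)\geq t^{1/2}$, then $\eta_\alpha(t')\geq\eta_\alpha(t)$ for $t'\in[0,t]$. So \eqref{cdot} gives
$$|c_\alpha(t)-c_\alpha(0)|\leq Ct\,\eta_\alpha(t)^{-M}\|\psi\|\leq C\eta_\alpha(t)^{2-M}\|\psi\|\ ,$$
and these indices contribute at most $C\|\psi\|_s^2$. For the outgoing indices we use \eqref{out}. Altogether, up to errors $O(\|\psi\|_s^2+t^s\|\psi\|^2)$, the quantity $\|\psi(t)\|_s^2$ is bounded above and below by constant multiples of
\begin{equation}\label{sum}
\sum_{\alpha\ {\rm outgoing},\ \eta_\alpha(t)\geq1}\big(\eta_\alpha(0)+v_at\big)^{2s}|\langle\psi_\alpha,\psi\rangle|^2\ .
\end{equation}
By \eqref{out} and \eqref{equiv} at $t=0$, the series $\sum\max\{1,\eta_\alpha(0)\}^{2s}|\langle\psi_\alpha,\psi\rangle|^2$ converges. By dominated convergence, \eqref{sum} divided by $t^{2s}$ tends to $\sum v_a^{2s}|\langle\psi_\alpha,\psi\rangle|^2$. This proves \eqref{two}.

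The projection $P_+$ does not depend on $M$. Indeed, by \eqref{two} with $s=1$, two choices give equivalent seminorms $\|P_+\psi\|$ on $\cH^1$. By density they are equivalent on $L^2$, so the two kernels coincide.

Now let $n=1$. By \eqref{cov}, $F_{a,j}(t+T)$ is a constant phase times $F_{a,j+\nu_a}(t)$. Hence $\cU\psi_{a,j}$ is a phase times $\psi_{a,j+\nu_a}$. So on the range of $P_+$ the operator $\cU$ is a bilateral shift of multiplicity $\sum_{\nu_a>0}\nu_a=\frac12\sum_a|\nu_a|$.

We show that the invariant subspace $\ker P_+$ contains no absolutely continuous vector. From \eqref{two} with $s=1$ and density,
$$\limsup_{t\to+\infty}\|P^\perp_{\delta t}\psi(t)\|\leq C\delta^{-1}\|P_+\psi\|\ ,\qquad\forall\psi\in L^2\ ,\quad\forall\delta>0\ .$$
Let $\psi\in\ker P_+$ have a spectral measure with density bounded by $A$. Then $\sum_k|\langle e,\cU^k\psi\rangle|^2\leq A$ for every unit vector $e$, and therefore
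$$\|\psi\|^2=\lim_{p\to\infty}\frac1p\sum_{k=1}^p\|P_{\delta p}\,\cU^k\psi\|^2\leq AN\delta\ ,\qquad\forall\delta>0\ .$$
So $\psi=0$. Vectors with bounded density are dense in the absolutely continuous subspace of $\cU|_{\ker P_+}$, and item 1 follows.

For $\nu_a<0$, the limits of $U_\phi(t)^*F_\alpha(t)$ as $t\to-\infty$ also form bilateral shifts, so they lie in the range of $P_+$. If no $\nu_a$ vanishes, \eqref{out} and its backward version give, for $\psi\in\ker P_+$,
$$|c_\alpha(0)|\leq C\eta_\alpha(0)^{1-M}\|\psi\|\qquad\text{whenever }\eta_\alpha(0)\geq1\ .$$
By \eqref{equiv}, $\|\psi\|_1\leq C\|\psi\|$ on $\ker P_+$. Since $\cH^1$ embeds compactly in $L^2$, item 2 follows. \qed

\subsection{Reducibility when the Chern numbers vanish}\label{red}

Let $n=1$, let all $\nu_a$ vanish, and put $\cU=U_0(T)$. Fix $M>5$ and a small compact interval $\Omega\subset(0,\infty)$. Put $\Omega_\gamma:=\Omega$ if $\ell>1$. If $\ell=1$, let $\Omega_\gamma$ be the set of $\omega\in\Omega$ satisfying \eqref{dio} with $\tau=2$.

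\begin{lemma}\label{mono}
There are unitary operators $V(\omega)$, $\omega\in\Omega$, bounded with their inverses on every $\cH^s$, and real numbers $\Theta_{a,j}(\omega)$, with the following properties. Put $\widetilde\cU:=V^*\cU V$ and $\Theta e_{a,j}:=\Theta_{a,j}e_{a,j}$.
\begin{itemize}
\item[1.] Uniformly for $\omega\in\Omega_\gamma$, the operator $\widetilde\cU-e^{-\ir\Theta}$ maps $\cH^s$ to $\cH^{s+M}$ for all $s$.
\item[2.] Uniformly for $\omega\in\Omega$, one has $\|\partial_\omega\widetilde\cU\,P_L\|\leq CL^d$, and $-\partial_\omega\Theta_{a,j}\simeq j^d$ for large $j$.
\end{itemize}
\end{lemma}

\proof Let $Y=(y_1,\dots,y_N)$ be formed from the frames of Lemma \ref{frame}. The operator $Y(0)\in\Psi^0$ is unitary modulo smoothing operators. Replacing $u_1$ by $e^{\ir p\vartheta}u_1$ changes its index by $-p$, so we may assume that the index is zero. If $\Omega$ is small enough, adding a smoothing operator of finite rank makes $Y(0)$ invertible for all $\omega\in\Omega$. The unitary factor $V_0$ in its polar decomposition is then smooth in $\omega$, and $V_0\equiv Y(0)$.

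Let $V$ be $V_0$ multiplied on the right, in each component, by the factors $e^{\ir X(0)}$ of Lemma \ref{normal}. The frames of that lemma satisfy $Y(2\pi)\equiv Y(0)\equiv V$. Duhamel's formula and \eqref{h} give item 1, with
$$\Theta_{a,j}:=\omega^{-1}\int_0^{2\pi}z_a(\phi,j+1)\,d\phi\ .$$
The symbols $z_a-f$ and $\partial_\omega z_a$ have order $r_0<d$, which gives the estimate on $\partial_\omega\Theta_{a,j}$.

The operator $\cU$ is the time $2\pi$ map of $\ir\partial_\phi\psi=\omega^{-1}H(\phi)\psi$, so $\partial_\omega\cU$ is bounded from $\cH^d$ to $L^2$. By Remark \ref{omega}, the same is true of $\partial_\omega V$ and $\partial_\omega V^*$, because the generators have order less than $1\leq d$. \qed

\begin{lemma}\label{nonres}
There is $\kappa>0$ such that, for almost every $\omega\in\Omega_\gamma$ and all bounded Borel functions $g$,
$$\|P_{\kappa j}\,g(\widetilde\cU)e_{a,j}\|\leq C(\omega)\langle j\rangle^{3-M}\sup|g|\ ,\qquad\forall a,j\ .$$
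\end{lemma}

\proof Let $j$ be large. Put $P:=P_{\kappa j}$ and $D:=P\widetilde\cU P$, acting on the range of $P$. On $\Omega_\gamma$, Lemma \ref{mono} gives $\|[P,\widetilde\cU]\|=O(j^{-M})$, so $D$ is unitary up to $O(j^{-M})$. On all of $\Omega$ one has $\|\partial_\omega D\|\leq C(\kappa j)^d$.

Divide $\Omega$ into $O(j^d)$ intervals of length at most $j^{-d}$, and let $\Delta$ be one that meets $\Omega_\gamma$. For small $\kappa$ the matrix $D$ stays within $1/4$ of a unitary matrix on $\Delta$. Its unitary factor $D_0$ is then of class $C^1$, with $\|\partial_\omega D_0\|\leq C(\kappa j)^d$. Put $A:=e^{\ir\Theta_{a,j}}D_0$. If $\kappa$ is small enough, independently of $j$, then
\begin{equation}\label{speed}
cj^d\leq\ir A^{-1}\partial_\omega A\leq Cj^d\qquad\text{on }\Delta\ .
\end{equation}
Take a smooth $w\geq0$ on the unit circle, equal to $1$ at distance at most $j^{-3}$ from $1$, with mean $\bar w=O(j^{-3})$. Let $w_1=O(j^{-3})$ be a primitive of $w-\bar w$ with respect to the angle. Then
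$$\partial_\omega\Tr w_1(A)=-\Tr\big[(w(A)-\bar w)\,\ir A^{-1}\partial_\omega A\big]\ .$$
We integrate over $\Delta$, using \eqref{speed} and the fact that $A$ has size $O(j)$. This gives
$$j^d\int_\Delta\Tr w(A)\,d\omega\leq Cj^{-2}\ .$$
Summing over the intervals, we see that
\begin{equation}\label{gap}
\big\|(D_0-e^{-\ir\Theta_{a,j}})^{-1}\big\|\leq j^3
\end{equation}
on $\Omega_\gamma$, except on a set of measure $O(j^{-2})$. By the Borel--Cantelli lemma, for almost every $\omega\in\Omega_\gamma$ the bound \eqref{gap} holds for all $a$ and all large $j$.

Let $\sup|g|\leq1$ and $\psi:=g(\widetilde\cU)e_{a,j}$. Since $g(\widetilde\cU)$ commutes with $\widetilde\cU$, Lemma \ref{mono} gives $(\widetilde\cU-e^{-\ir\Theta_{a,j}})\psi=O(j^{-M})$. Also $P\widetilde\cU=D_0P+O(j^{-M})$. Hence $(D_0-e^{-\ir\Theta_{a,j}})P\psi=O(j^{-M})$, and \eqref{gap} concludes the proof. \qed

\medskip
\noindent{\it Proof of Theorem \ref{t3}.} Let $\omega$ be as in Lemma \ref{nonres} and $\sup|g|\leq1$. Let $\Lambda_p$ be the spectral projection on $2^p\leq K<2^{p+1}$. One always has $\|\Lambda_{p'}g(\widetilde\cU)\Lambda_p\|\leq1$. By the lemma, there is $p_0$ such that
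$$\|\Lambda_{p'}g(\widetilde\cU)\Lambda_p\|\leq C2^{p(4-M)}\qquad\text{for }p'\leq p-p_0\ .$$
By Schur's test, $K^{-s}g(\widetilde\cU)K^s$ is bounded for $0<s<M-4$, uniformly in $g$. We take adjoints and conjugate by $V$. We then use countably many values of $M$ and $\gamma$ and countably many intervals $\Omega$. The outcome is that, for almost every $\omega>0$,
\begin{equation}\label{borel}
\|g(\cU)\psi\|_s\leq C_s\sup|g|\,\|\psi\|_s\qquad\text{for all $s$ and all bounded Borel $g$.}
\end{equation}
In particular the orbit under $\cU$ of any vector of $\cH^1$ is precompact in $L^2$. So $\cU$ has pure point spectrum. Define $H_\infty:=\ir T^{-1}\log\cU$, with the principal branch of the logarithm, and $\Phi(t):=U_0(t)e^{\ir tH_\infty}$. Then $\Phi$ is $T$-periodic, and the required bounds follow from \eqref{borel}. \qed

\subsection{The examples}\label{exa}

Both examples are built from the Harper matrix with flux $1/3$,
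$$m_0(k_1,k_2):=e^{\ir k_1}E+e^{\ir k_2}Z+e^{-\ir k_1}E^*+e^{-\ir k_2}Z^*\ ,\qquad(k_1,k_2)\in\T^2\ .$$
The next lemma is a special case of \cite{TKNN,DAZ}. We include its short proof.

\begin{lemma}\label{harper}
The eigenvalues of $m_0$ are simple. Each of its eigenbundles over $\T^2$ has Chern number congruent to $\pm3$ modulo $9$.
\end{lemma}

\proof Using $ZE=\varpi EZ$, one finds $\Tr m_0=0$, $\Tr m_0^2=12$ and $\Tr m_0^3=6(\cos3k_1+\cos3k_2)$. The eigenvalues therefore solve
$$\mu^3-6\mu=2\cos3k_1+2\cos3k_2\ .$$
The critical values of the left hand side are $\pm4\sqrt2$, while the right hand side lies in $[-4,4]$. So the roots are simple.

Conjugation by $Z$ shifts $k_1$ by $2\pi/3$, and conjugation by $E^{-1}$ shifts $k_2$ by $2\pi/3$. These constant unitary matrices commute with parallel transport in an eigenbundle. Consider the square $[0,2\pi/3]^2$ and an eigenvector $u$ at the origin. Transporting $u$ to the opposite corner along the two halves of the boundary gives the same multiple of $ZE^{-1}u$ and of $E^{-1}Zu=\varpi ZE^{-1}u$, respectively. The integral of the curvature over the square thus lies in $\pm2\pi/3+2\pi\Z$. The torus consists of nine translates of the square, and they all carry the same integral. \qed

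\medskip
\noindent{\it Proof of Corollary \ref{c1}.} Up to the term $\epsilon W_1^2\in\Psi^0$, the symbol of $W$ is $(x^\ell-\ir\xi)G+(x^\ell+\ir\xi)G^*$. Since $\ell$ is odd,
$$x^\ell-\ir\xi=c_\ell^{1/2}I^{d/2}e^{\ir\sigma(\vartheta)}\ ,$$
where $\sigma$ is a smooth circle map of degree one. So $b=d/2\in(d-1,d)$, and
$$m(\phi,\vartheta)=c_\ell^{1/2}m_0\big(\sigma(\vartheta),\sigma(\vartheta)+\phi\big)\ .$$
The map $(\vartheta,\phi)\mapsto(\sigma(\vartheta),\sigma(\vartheta)+\phi)$ has degree one, and Lemma \ref{harper} gives the result. \qed

\medskip
\noindent{\it Proof of Corollary \ref{c2}.} Identify $L^2(\R)$ with $L^2(\R;\C^3)$ by $e_{3j+a-1}\mapsto e_{a,j}$, $a=1,2,3$. This preserves the spaces $\cH^s$. By (C2) it transforms $H_0$ into
$$\diag\big(f(3K+a-3)\big)\in3^dH_0+\Psi^{d-1}\ .$$
In this representation put
$$R(\phi):=K^{b/2}\big(\Sigma\,G(\phi)+\Sigma^*G(\phi)^*\big)K^{b/2}\ .$$
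In the original basis $R$ is banded, with entries $O(\langle j\rangle^b)$. By Lemma \ref{shift} its principal symbol is $I^bm_0(\vartheta,\vartheta+\phi)$. Since $d-1<b$, the term in $\Psi^{d-1}$ is a lower order term in the sense of (H2). After rescaling time by $3^d$, Lemma \ref{harper} and Theorem \ref{t1} apply. \qed

\begin{thebibliography}{TKNN}

\bibitem[ABJ]{ABJ} J. Asch, O. Bourget, A. Joye, {\it Engineering stable quantum currents at bulk boundaries}, arXiv:1906.08181.

\bibitem[Az]{Az} A. Azimifard, {\it A Chern-class obstruction to measurable eigensections of analytic quasi-periodic bundle cocycles}, arXiv:2609.29577.

\bibitem[B1]{B1} D. Bambusi, {\it Reducibility of 1-d Schr\"odinger equation with time quasiperiodic unbounded perturbations, I}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[B2]{B2} D. Bambusi, {\it Reducibility of 1-d Schr\"odinger equation with time quasiperiodic unbounded perturbations, II}, Comm. Math. Phys. 353 (2017).

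\bibitem[BG]{BG} D. Bambusi, S. Graffi, {\it Time quasi-periodic unbounded perturbations of Schr\"odinger operators and KAM methods}, Comm. Math. Phys. 219 (2001).

\bibitem[BGMR]{BGMR} D. Bambusi, B. Gr\'ebert, A. Maspero, D. Robert, {\it Growth of Sobolev norms for abstract linear Schr\"odinger equations}, J. Eur. Math. Soc. 23 (2021).

\bibitem[BM]{BM} D. Bambusi, R. Montalto, {\it Reducibility of 1-d Schr\"odinger equation with unbounded time quasiperiodic perturbations, III}, J. Math. Phys. 59 (2018).

\bibitem[Co]{Co} M. Combescure, {\it The quantum stability problem for time-periodic perturbations of the harmonic oscillator}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 47 (1987).

\bibitem[DAZ]{DAZ} I. Dana, Y. Avron, J. Zak, {\it Quantised Hall conductance in a perfect crystal}, J. Phys. C 18 (1985).

\bibitem[De]{De} J.-M. Delort, {\it Growth of Sobolev norms for solutions of time dependent Schr\"odinger operators with harmonic oscillator potential}, Comm. Partial Differential Equations 39 (2014).

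\bibitem[Fa]{Fa} F. Faure, {\it Manifestation of the topological index formula in quantum waves and geophysical waves}, arXiv:1901.10592.

\bibitem[FR]{FR} E. Faou, P. Rapha\"el, {\it On weakly turbulent solutions to the perturbed linear harmonic oscillator}, arXiv:2006.08206.

\bibitem[Gu]{Gu} I. Guarneri, {\it Spectral properties of quantum diffusion on discrete lattices}, Europhys. Lett. 10 (1989).

\bibitem[GY]{GY} S. Graffi, K. Yajima, {\it Absolute continuity of the Floquet spectrum for a nonlinearly forced harmonic oscillator}, Comm. Math. Phys. 215 (2000).

\bibitem[HR]{HR} B. Helffer, D. Robert, {\it Propri\'et\'es asymptotiques du spectre d'op\'erateurs pseudo-diff\'erentiels sur $\R^n$}, Comm. Partial Differential Equations 7 (1982); {\it Asymptotique des niveaux d'\'energie pour des hamiltoniens \`a un degr\'e de libert\'e}, Duke Math. J. 49 (1982).

\bibitem[LY]{LY} J. Liu, X. Yuan, {\it Spectrum for quantum Duffing oscillator and small-divisor equation with large-variable coefficient}, Comm. Pure Appl. Math. 63 (2010).

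\bibitem[LZ]{LZ} Z. Liang, Z. Zhao, {\it Generalized reducibility and growth of Sobolev norms}, arXiv:2603.20834.

\bibitem[LZZ]{LZZ} Z. Liang, Z. Zhao, Q. Zhou, {\it 1-d quantum harmonic oscillator with time quasi-periodic quadratic perturbation: reducibility and growth of Sobolev norms}, arXiv:2003.13034.

\bibitem[Ma]{Ma} A. Maspero, {\it Growth of Sobolev norms in linear Schr\"odinger equations as a dispersive phenomenon}, arXiv:2101.09055.

\bibitem[MR]{MR} A. Maspero, D. Robert, {\it On time dependent Schr\"odinger equations: global well-posedness and growth of Sobolev norms}, J. Funct. Anal. 273 (2017).

\bibitem[MRH]{MRH} I. Martin, G. Refael, B. Halperin, {\it Topological frequency conversion in strongly driven quantum systems}, Phys. Rev. X 7 (2017).

\bibitem[Ne]{Ne} G. Nenciu, {\it Linear adiabatic theory. Exponential estimates}, Comm. Math. Phys. 152 (1993).

\bibitem[NMR]{NMR} F. Nathan, I. Martin, G. Refael, {\it Topological frequency conversion in a driven dissipative quantum cavity}, arXiv:1811.02222.

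\bibitem[PR]{PR} C. Psaroudaki, G. Refael, {\it Photon pumping in a weakly-driven quantum cavity-spin system}, arXiv:2104.06419.

\bibitem[SW]{SW} Y. Shi, L. Wen, {\it All coupling Anderson localization in the quantum kicked rotor model}, arXiv:2611.18320.

\bibitem[Th]{Th} D. J. Thouless, {\it Quantization of particle transport}, Phys. Rev. B 27 (1983).

\bibitem[TKNN]{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale, M. den Nijs, {\it Quantized Hall conductance in a two-dimensional periodic potential}, Phys. Rev. Lett. 49 (1982).

\end{thebibliography}
\end{document}
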